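\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[The square lattice and the hyperbolic secant]
{A short proof that the square lattice optimizes the Gabor frame bounds
of the hyperbolic secant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faulhuber and Shafkulovska showed that, among rectangular lattices of a
given integer density $n\geq 2$, the square lattice is the only optimizer
of either Gabor frame bound of the hyperbolic secant. We prove this by
comparing series term by term. The argument has no case distinctions and
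no tail estimates, and its numerical part is one comparison made by hand.
We also give a short proof of their theorem on the two-sided exponential.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is a simple proof of the optimality of the square lattice for Gabor
frames generated by the hyperbolic secant. This result is due to Faulhuber
and Shafkulovska \cite[Thm.~2.1]{FauSha}. Like them, we start from Janssen's
formulas \cite{Jan96} for the sharp frame bounds over $a\Z\times b\Z$ with
$(ab)^{-1}=n\in\N$. No result of \cite{FauSha} is used. The arguments rest on
the following observations.

\medskip
\begin{center}
\fbox{\parbox{.9\textwidth}{
$\bullet$ \textit{Hyperbolic secant, lower bound}: after a reflection, the
derivative is a difference of two series. For $n\geq2$ they can be compared
term by term, using the log-concavity of one elementary function.

\medskip
$\bullet$ \textit{Hyperbolic secant, upper bound}: the corresponding
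comparison follows by completing a square.

\medskip
$\bullet$ \textit{Two-sided exponential}: on a logarithmic scale, the lower
bound is log-concave, while the upper bound and the condition number are convex.
}}
\end{center}
\medskip

The model for such results is the work of Faulhuber and Steinerberger on the
Gaussian \cite{FauSte17}. The idea of comparing the values of a derivative
$t\frac{d}{dt}$ at the two lattice parameters comes from there. It was carried
over to the hyperbolic secant in \cite{FauSha}, together with two series
transformations found in \cite{Bru77}, and we keep this reduction.

The difficulty comes afterwards. For the lower bound, \cite[Lem.~5.1]{FauSha}
rests on the monotonicity of a certain series on $(1,\infty)$. Its leading term
is not monotone there, so the interval $(1,1.04)$ requires a third derivative
of Janssen's series and numerical estimates of the leading term and the tail.
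For the upper bound, the half-line is covered by five intervals. We avoid the
monotonicity statement altogether. Of the two points that have to be compared,
the larger always exceeds $\sqrt2$, and for such pairs even the leading term
has the right sign. A lower bound on the density is used in a related way in
\cite[Sec.~6]{FauSte17}, there in combination with error estimates for a theta
series.

Section~\ref{sec:results} states the theorems, and Section~\ref{sec:notation}
fixes the notation. The proof for the hyperbolic secant consists of
Sections~\ref{sec:prep} and~\ref{sec:sech}. Section~\ref{sec:2sided}, which is
not needed for that proof, treats the two-sided exponential. We do not revisit
the cut-off and one-sided exponentials of \cite{FauSha}.

\section{The results}\label{sec:results}

We write $A$ and $B$ for the sharp lower and upper frame bound, and
$\kappa=B/A$ for the condition number.

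\subsection{Hyperbolic secant}
By a theorem of Janssen and Strohmer \cite{JanStr02}, this window generates a
frame over $a\Z\times b\Z$ exactly when $ab<1$. The main theorem identifies the
best of these lattices at each integer density.

\begin{theorem}[{\cite[Thm.~2.1]{FauSha}}]\label{thm:sech}
Let $g(t)=(\pi/2)^{1/2}\sech(\pi t)$ and let $n\geq2$ be an integer. For all
$a,b>0$ with $(ab)^{-1}=n$, the sharp frame bounds of $\G(g,a\Z\times b\Z)$
satisfy
\[
A(a,b)\leq A\big(\tfrac1{\sqrt n},\tfrac1{\sqrt n}\big)
\qquad\text{and}\qquad
B(a,b)\geq B\big(\tfrac1{\sqrt n},\tfrac1{\sqrt n}\big).
\]
Both inequalities are strict unless $a=b=1/\sqrt n$.
\end{theorem}

In particular, the square lattice is the only minimizer of $\kappa$. The proof
shows that $A$ strictly decreases and $B$ strictly increases with
$|\log(a/b)|$. For $B$ it also covers the critical density $n=1$.

\subsection{Two-sided exponential}
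This window also generates a frame whenever $ab<1$ \cite{Jan03}, but the three
quantities are now optimized by three different lattices.

\begin{theorem}[{\cite[Thm.~2.7]{FauSha}}]\label{thm:2sided}
Let $g(t)=\sqrt\gamma\,e^{-\gamma|t|}$ with $\gamma>0$, let $n\geq2$ be an
integer, and consider the lattices $(\eta/n)\Z\times(1/\eta)\Z$, $\eta>0$. Then
$A$ has a unique maximizer $\eta_A$, and $B$ and $\kappa$ have unique minimizers
$\eta_B$ and $\eta_\kappa$. Moreover,
\[
\gamma^{-1}\arccosh n<\eta_B<\eta_\kappa<\eta_A<4\gamma^{-1}\arccosh n .
\]
The upper bound has a unique minimizer for $n=1$ as well.
\end{theorem}

Finer information on the location of these points, which we do not reprove,
can be found in \cite[Sec.~8]{FauSha}.

\section{Notation and preliminaries}\label{sec:notation}

For $g\in L^2(\R)$, the Gabor system $\G(g,a\Z\times b\Z)$ consists of the
functions $g_{k,l}(t)=e^{2\pi i lbt}g(t-ka)$ with $k,l\in\Z$. Its sharp frame
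bounds $A$ and $B$ are the infimum and the supremum of
\[
\sum_{k,l\in\Z}|\langle f,g_{k,l}\rangle|^2
\]
over all $f\in L^2(\R)$ of norm one. They do not change if $g(t)$ is replaced
by $\sqrt\gamma\,g(\gamma t)$ and $(a,b)$ by $(a/\gamma,\gamma b)$, because
dilation is unitary. The Fourier transform is
$\widehat f(\omega)=\int_\R f(t)e^{-2\pi i\omega t}\,dt$.

For functions on $(0,\infty)$ we write
\[
Df(t)=t f'(t).
\]
This is the derivative with respect to $\log t$, so it commutes with the
substitutions $t\mapsto ct$, $c>0$. Every series that we differentiate converges
locally uniformly together with its termwise derivatives.

\section{Preparations}\label{sec:prep}

\subsection{Two hyperbolic functions}
For $t>0$ let $u(t)=t\coth t$ and $v(t)=t\csch t$. From $\tanh t<t<\sinh t$
we get $0<v<1<u$, and
\begin{equation}\label{eq:uv}
Du=u-v^2>0,\qquad Dv=v(1-u)<0,\qquad u(t)+v(t)=2u(t/2)>2 .
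\end{equation}

\subsection{Poisson summation}
For $\xi\in\{0,\frac12\}$ and $\alpha_k=\pi(k+\frac12)$, put
\[
S_\xi(t)=\frac{\pi t}{2}\sum_{k\in\Z}\sech^2\big(\pi(k+\xi)t\big),
\]
\[
F(t)=S_{1/2}(t)=\pi t\sum_{k\geq0}\sech^2(\alpha_kt),
\qquad
G(t)=\pi t\sum_{k\geq0}\csch^2(\alpha_kt).
\]
We need the known identities (see \cite{Bru77})
\begin{equation}\label{eq:poisson}
F(1/t)=1-F(t),\qquad S_0(1/t)=1+G(t).
\end{equation}
To obtain them, recall that $\frac\pi2\sech^2(\pi t)$ has the Fourier transform
$\pi\omega/\sinh(\pi\omega)$. With $\varepsilon=e^{2\pi i\xi}=\pm1$, Poisson
summation and the geometric series give
\[
S_\xi(1/t)=1+2\sum_{m\geq1}\frac{\varepsilon^m\pi mt}{\sinh(\pi mt)}
=1+\pi t\sum_{k\geq0}\ \sum_{m\geq1}4m\,\varepsilon^me^{-2m\alpha_kt}.
\]
The inner sum is $\csch^2(\alpha_kt)$ for $\varepsilon=1$ and
$-\sech^2(\alpha_kt)$ for $\varepsilon=-1$.

\section*{Proofs}

\section{The hyperbolic secant}\label{sec:sech}

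For the window of Theorem~\ref{thm:sech} and $(ab)^{-1}=n\in\N$, Janssen's
formulas \cite[eq.~(7.8)]{Jan96} read
\[
A=n\big(S_{1/2}(a)+S_{1/2}(b)-1\big),\qquad B=n\big(S_0(a)+S_0(b)-1\big).
\]
Write $x=1/a=\sqrt n\,e^{s}$ and $y=1/b=\sqrt n\,e^{-s}$, so that $s=0$ is the
square lattice. By \eqref{eq:poisson},
\begin{equation}\label{eq:AB}
A=n\big(1-F(x)-F(y)\big),\qquad B=n\big(1+G(x)+G(y)\big).
\end{equation}
Both expressions are even in $s$. It therefore suffices to show that $dA/ds<0$
and $dB/ds>0$ for $s>0$.

\subsection{The lower bound}
The terms of $DF$ are dilates of one function, up to constant factors:
\[
DF(t)=-\sum_{k\geq0}\frac{\pi}{\alpha_k}\,q(\alpha_kt),
\qquad
q(t)=-D\big(t\sech^2t\big)=t\,\sech^2(t)\,(2t\tanh t-1).
\]

\begin{lemma}\label{lem:q}
If $\pi/2\leq t_1<t_2$ and $t_2\geq\pi/\sqrt2$, then $q(t_1)>q(t_2)$.
\end{lemma}

\begin{proof}
The function $q$ is the product of $t^2$, $\sech^2t$ and $2\tanh t-1/t$. The
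first two factors are log-concave. The third is concave, and it is positive on
$[\log4,\infty)$ because $\tanh(\log4)=15/17$. Hence $\log q$ is concave on
$[\log4,\infty)$.

Since $\sech(\log4)=8/17$, $\sech(\log8)<1/4$ and $0.69<\log2<0.7$, we have
\[
q(\log4)>1.38\cdot0.22\cdot1.4>0.42=2.1\cdot\tfrac1{16}\cdot3.2>q(\log8).
\]
So the chord of $\log q$ over $[\log4,\log8]$ has negative slope. The slope of
a chord of a concave function cannot increase when its endpoints move to the
right. As $t_1\geq\pi/2>\log4$ and $t_2\geq\pi/\sqrt2>\log8$, the chord over
$[t_1,t_2]$ has negative slope too.
\end{proof}

Let $s>0$ and put $y^*=\max\{y,1/y\}$. Differentiating the first identity in
\eqref{eq:poisson} gives $(DF)(1/t)=(DF)(t)$, and so $DF(y)=DF(y^*)$. Since
$n\geq2$, both $y$ and $1/y=x/n$ are smaller than $x$. Thus
\[
1\leq y^*<x\qquad\text{and}\qquad x>\sqrt2 .
\]
As $\alpha_k\geq\pi/2$, Lemma~\ref{lem:q} applies to $t_1=\alpha_ky^*$ and
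$t_2=\alpha_kx$ for every $k\geq0$. By \eqref{eq:AB},
\[
\frac1n\frac{dA}{ds}=DF(y^*)-DF(x)
=\sum_{k\geq0}\frac{\pi}{\alpha_k}\big(q(\alpha_kx)-q(\alpha_ky^*)\big)<0 .
\]

\subsection{The upper bound}
The role of $q$ is now played by $r(t)=-D\big(t\csch^2t\big)$.

\begin{lemma}\label{lem:r}
The function $r$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $t\csch^2t=v^2/t$. By \eqref{eq:uv}, $r=(2u-1)v^2/t$ and
\[
-\frac{t}{v^2}\,Dr=(2u-1)^2-2(u-v^2)=3(u-1)^2+v^2+(u^2+v^2-2).
\]
This is positive, because $u^2+v^2\geq\frac12(u+v)^2>2$.
\end{proof}

For $s>0$ we have $y<x$, and therefore
\[
\frac1n\frac{dB}{ds}=DG(x)-DG(y)
=\sum_{k\geq0}\frac{\pi}{\alpha_k}\big(r(\alpha_ky)-r(\alpha_kx)\big)>0 .
\]
This proves Theorem~\ref{thm:sech}. \qed

\section{The two-sided exponential}\label{sec:2sided}

We turn to Theorem~\ref{thm:2sided}. After a dilation we may take $\gamma=1$.
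Put $a=\eta/n$, $z=\eta/2$ and $C=\coth z$. We divide both frame bounds by $n$
and keep the names $A$ and $B$. Janssen's formulas \cite{Jan96} for this window
are then
\begin{equation}\label{eq:AB2}
A=\frac{v(a)-v(\eta)}{C},\qquad B=C\,\big(u(a)+v(\eta)\big).
\end{equation}
In this section, \emph{convexity and concavity always refer to the variable
$\log\eta$}. The functions $C$, $1/v(a)$, $u(a)$ and $\cosh a$ are strictly
log-convex, because applying $D\log$ to them gives the strictly increasing
functions
\[
-v(\eta),\qquad u(a)-1,\qquad 1-v(2a),\qquad a\tanh a .
\]
At both ends of $(0,\infty)$ we have $A\to0$ and $B\to\infty$, hence
$\kappa\to\infty$. So the optimizers exist. The next three subsections show that
each is the only critical point of the respective quantity.

\subsection{The lower bound}
Euler's product for $\sinh$ gives, for $n\geq2$,
\[
R:=\frac{v(a)}{v(\eta)}
=\prod_{k\geq1,\ n\nmid k}\Big(1+\frac{\eta^2}{\pi^2k^2}\Big).
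\]
In particular, $(R-1)/\eta^2$ is a power series in $\eta^2$ with positive
coefficients. For $P=R/(R-1)$ it follows that
\[
-D\log P=\frac{D\log R}{R-1}
=\frac{\eta^2}{R-1}\sum_{k\geq1,\ n\nmid k}\frac{2}{\eta^2+\pi^2k^2}
\]
is positive and decreasing. Thus $P$ is decreasing and log-convex, and
$A=v(a)/(CP)$ is strictly log-concave.

\subsection{The upper bound}
We have $B=C\,u(a)+z\csch^2z$. The first summand is log-convex, and the second
is strictly convex by Lemma~\ref{lem:r}. So $B$ is strictly convex. This also
holds for $n=1$.

\subsection{The condition number}
Since $u(a)=v(a)\cosh a$,
\[
\kappa=C^2\,\frac{R\cosh a+1}{R-1}=C^2P\cosh a+C^2\,(P-1).
\]
The first summand is strictly log-convex. The second is convex, being a product
of two positive, decreasing, convex functions. So $\kappa$ is strictly convex.

\subsection{The position of the optimal points}
From \eqref{eq:uv} and \eqref{eq:AB2} we obtain
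\begin{equation}\label{eq:DAB}
\begin{aligned}
C\,DA&=Dv(a)+v(\eta)\big(u(\eta)-v(\eta)+v(a)-1\big),\\
C^{-1}DB&=Du(a)-v(\eta)\big(u(\eta)+v(\eta)+u(a)-1\big).
\end{aligned}
\end{equation}
The partial fraction expansion $u(t)-1=\sum_{k\geq1}2t^2/(t^2+\pi^2k^2)$ shows
that $(u(t)-1)/t^2$ decreases and that
$Du(t)<\sum_{k\geq1}4t^2/(\pi k)^2=2t^2/3$. Also
$v(\eta)\big(u(\eta)\pm v(\eta)\big)=\eta^2/(\cosh\eta\mp1)$. Using
$v(a)<1<u(a)$ in \eqref{eq:DAB}, we find
\begin{equation}\label{eq:bounds}
\frac{C\,DA}{a^2}<\frac{n^2}{2\cosh^2z}-v(a)\,\frac{u(a)-1}{a^2},
\qquad
\frac{DB}{a^2C}<\frac23-\frac{n^2}{2\sinh^2z}.
\end{equation}

At $\eta=4\arccosh n$ we have $\cosh z=2n^2-1$. Moreover $a<3$, because
$\cosh(3n/4)>1+9n^2/32>n$. By monotonicity in $n\geq 2$ and in $a$, the first
bound in \eqref{eq:bounds} is less than
\[
\frac2{49}-v(3)\,\frac{u(3)-1}{9}<\frac2{49}-\frac{2}{3\sinh3}<0 .
\]
Hence $\eta_A<4\arccosh n$.

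From now on let $\eta=\eta_B$. The second bound in \eqref{eq:bounds} gives
$\sinh^2z>3n^2/4$. Consequently $\cosh\eta_B>1+3n^2/2>n$, that is,
$\eta_B>\arccosh n$. It also follows that $\cosh z>2$. Since $DB=0$, adding
twice the first line of \eqref{eq:DAB} to the second gives
\[
2C\,DA=D(u+2v)(a)+v(\eta)\big[u(\eta)-3v(\eta)+2v(a)-u(a)-1\big].
\]
The first term is positive, because
\[
\sinh^2(t)\,(u+2v)'(t)=\tfrac12\sinh(2t)+2\sinh t-t-2t\cosh t
=\sum_{k\geq2}\frac{4^k-4k}{(2k+1)!}\,t^{2k+1}.
\]
As $a\leq z$ and $2v-u$ is decreasing, the square bracket is at least
\[
u(2z)-3v(2z)+2v(z)-u(z)-1
=\frac{z\,(\cosh^2z+2\cosh z-4)}{\sinh z\cosh z}-1>u(z)-1>0 .
\]
So $DA>0$ at $\eta_B$, which means that $\eta_B<\eta_A$. Finally,
$D\log\kappa=D\log B-D\log A$ is negative at $\eta_B$ and positive at $\eta_A$.
Therefore $\eta_B<\eta_\kappa<\eta_A$, and Theorem~\ref{thm:2sided} is
proved. \qed

\end{document}
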